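# Isotypic 2-representations without $\mathcal J$-simplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Miemietz proved that faithful isotypic 2-representations of a $\mathcal J$-simple weakly fiat 2-category, with $\mathcal J$ maximal and strongly regular, are inflations of a cell 2-representation. We classify the isotypic 2-representations belonging to any strongly regular cell of any weakly fiat 2-category. They are the inflations, relative to a commutative local algebra $Z$, of one flat deformation of the cell 2-representation. We show that a classification of this form exists only for strongly regular cells. We also extend the theorem to a class of 2-categories without adjunctions, and compute $Z$ for every cell of Soergel bimodules in type $A$.

## 1. Introduction

The field $\Bbbk$ is algebraically closed, and all 2-representations are finitary. For a simple transitive 2-representation $\mathbf N$, a 2-representation is *$\mathbf N$-isotypic* if all its simple transitive subquotients are equivalent to $\mathbf N$.

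### Known results

To my knowledge, the best general classification of isotypic 2-representations is the following.

> **Theorem** (Mazorchuk–Miemietz [MM6, Theorem 4]). Let $\mathcal C$ be weakly fiat with a unique maximal two-sided cell $\mathcal J$. Assume that $\mathcal J$ is strongly regular and $\mathcal C$ is $\mathcal J$-simple. Then every faithful isotypic 2-representation is equivalent to an inflation $\mathbf C_{\mathcal L}\boxtimes\mathcal A$, where $\mathcal L\subset\mathcal J$ is a left cell.

The same paper treats tensor products of such a $\mathcal C$ with a commutative local algebra [MM6, Proposition 22]. For 2-Kac–Moody algebras, Rouquier [Ro, §4.3] describes isotypic 2-representations as tensor products with a universal categorification over a commutative ring. His result is the model for Theorem A below.

Later classification results mainly concern simple transitive 2-representations; see [MMZ], [MMMTZ] and the survey [Mi]. These always factor through a $\mathcal J$-simple quotient, but general transitive 2-representations do not. On the Morita-theoretic side, Décoppet and Stroiński [DS] prove that a finite pre-tensor category is Morita equivalent to a finite tensor category exactly when its Drinfeld centre is a finite tensor category. The coefficient category arising here is that of $Z$-modules, which is not a tensor category unless $Z=\Bbbk$.

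### New results

Let $(Z,\mathfrak m)$ be a finite-dimensional commutative local algebra. A 2-representation $\mathbf V$ is *$Z$-linear* if its underlying category and all action functors are $Z$-linear. For a $Z$-linear finitary category $\mathcal A$, the *relative inflation* $\mathbf V\boxtimes_Z\mathcal A$ has as objects the finite direct sums of symbols $X\boxtimes a$, with
$$\operatorname{Hom}(X\boxtimes a,X'\boxtimes a')=\mathbf V(X,X')\otimes_Z\mathcal A(a,a').$$
The 2-category acts on the first factor. Ordinary inflation is the case $Z=\Bbbk$.

**Theorem A.** *Let $\mathcal C$ be any weakly fiat 2-category, $\mathcal J$ any strongly regular two-sided cell, and $\mathcal L\subset\mathcal J$ a left cell. There are a finite-dimensional commutative local algebra $(Z_{\mathcal J},\mathfrak m)$ and a $Z_{\mathcal J}$-linear 2-representation $\mathbf V_{\mathcal J}$, unique up to isomorphism and equivalence, with the following properties.*

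1. *The morphism spaces of $\mathbf V_{\mathcal J}$ are free over $Z_{\mathcal J}$, and $\mathbf V_{\mathcal J}/\mathfrak m\mathbf V_{\mathcal J}\simeq\mathbf C_{\mathcal L}$.*
2. *The assignment $\mathcal A\mapsto\mathbf V_{\mathcal J}\boxtimes_{Z_{\mathcal J}}\mathcal A$ is a biequivalence from $Z_{\mathcal J}$-linear finitary categories to $\mathbf C_{\mathcal L}$-isotypic 2-representations.*

*In particular, equivalence classes of transitive 2-representations with apex $\mathcal J$ correspond bijectively to isomorphism classes of finite-dimensional local $Z_{\mathcal J}$-algebras. If $\mathcal C$ is $\mathcal J$-simple, then $Z_{\mathcal J}=\Bbbk$.*

Thus $\mathcal J$-simplicity, maximality and faithfulness are all removed, and morphisms are classified as well. We prove a more general statement, Theorem 5, which does not assume weak fiatness. For example, it covers projective bimodules over an arbitrary finite-dimensional algebra.

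The remaining hypothesis on $\mathcal J$ is necessary.

**Theorem B.** *Let $\mathcal C$ be weakly fiat, and let $\mathbf N$ be simple transitive with apex $\mathcal J$. If $\mathcal J$ is not strongly regular, there is a transitive $\mathbf N$-isotypic 2-representation, with the same annihilator as $\mathbf N$, that is not equivalent to any $\mathbf V\boxtimes_Z\mathcal A$ with $\mathbf V/\mathfrak m\mathbf V\simeq\mathbf N$.*

The algebra $Z_{\mathcal J}$ is nontrivial in standard examples.

**Theorem C.** *Let $\mathcal C$ be the 2-category of complex Soergel bimodules over the coinvariant algebra of $S_n$. For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$, let $\mathcal J_\lambda$ be the cell of the longest element of the Young subgroup of type $\lambda$. Let $p_i(t)$ be a generic monic polynomial of degree $\lambda_i-\lambda_{i+1}$, where $\lambda_{l+1}=0$. Then*
$$Z_{\mathcal J_\lambda}\cong\mathbb C[\text{coefficients of }p_1,\dots,p_l]\big/\big(\text{coefficients of }p_1p_2^2\cdots p_l^l-t^n\big).$$
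*All $\mathbf C_{\mathcal L}$-isotypic 2-representations, for $\mathcal L\subset\mathcal J_\lambda$, are ordinary inflations of $\mathbf C_{\mathcal L}$ if and only if $\lambda$ is a rectangle.*

For instance, $Z_{\mathcal J_{(n-1,1)}}\cong\mathbb C[b]/(b^{n-1})$.

The proof treats the coring $A\otimes_\Bbbk A$ as a categorified idempotent and lifts it along a nilpotent ideal. Viewing separable monads as idempotents is an idea from [DR] and [GJ]. Coseparability of the coring of a split ring extension is classical; see [Br]. The lifting argument adapts the vanishing of cohomology for coseparable coalgebras [Do].

## 2. Conventions

We replace a finitary 2-category by the monoidal category $\mathcal C=\bigoplus_{\mathtt i,\mathtt j}\mathcal C(\mathtt i,\mathtt j)$, with unit $\mathbf 1=\bigoplus\mathbf 1_{\mathtt i}$. Then 2-representations, their morphisms and modifications become module categories, module functors and module natural transformations. Every module category is equivalent to a strict one, so we suppress associators; see [MMMTZ, §2].

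Juxtaposition denotes the monoidal product or the action, and $\circ$ denotes composition. A weakly fiat $\mathcal C$ is rigid, and $G^*$ denotes the right adjoint of $G$. Functors between $Z$-linear categories are understood to be $Z$-linear.

We use the following standard facts.

- An ideal in a finitary category is nilpotent if and only if it contains no identity of a nonzero object.
- Idempotents lift modulo nilpotent ideals. A morphism that is invertible modulo a nilpotent ideal is invertible.
- A transitive 2-representation has a unique maximal proper stable ideal, and this ideal is nilpotent [MM5].
- A transitive 2-representation has an *apex* $\mathcal J$: the indecomposable 1-morphisms that act nontrivially are those that are $\le_J\mathcal J$ [CM]. For weakly fiat $\mathcal C$, the apex of $\mathbf C_{\mathcal L}$ is the cell containing $\mathcal L$.

For simple transitive $\mathbf N$, let $\mathcal C_{\mathbf N}$ be the quotient of $\mathcal C$ by the morphisms that factor through *objects* annihilating $\mathbf N$. The action of $\mathcal C_{\mathbf N}$ on $\mathbf N$ need not be faithful, but its kernel is nilpotent. Let $\operatorname{Iso}(\mathbf N)$ be the 2-category of $\mathbf N$-isotypic 2-representations that factor through $\mathcal C_{\mathbf N}$.

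**Lemma 1.** *An $\mathbf N$-isotypic $\mathbf M$ belongs to $\operatorname{Iso}(\mathbf N)$ if $\mathbf M$ is transitive or $\mathcal C$ is rigid.*

*Proof.* If $G$ annihilates $\mathbf N$, it annihilates every transitive subquotient of $\mathbf M$. This settles the first case. In the second, choose a filtration of $\mathbf M$ of length $r$ with transitive quotients. Then $(GG^*)^rG$ annihilates $\mathbf M$, and $G$ is a retract of it by the triangle identities. ∎

**Lemma 2.** *Suppose $\mathbf V/\mathfrak m\mathbf V\simeq\mathbf N$. For each indecomposable $a\in\mathcal A$, the objects $X\boxtimes a$ form a transitive subrepresentation of $\mathbf V\boxtimes_Z\mathcal A$. Its maximal stable ideal is generated by the morphisms $\mathrm{id}\boxtimes b$ with $b\in\operatorname{rad}\operatorname{End}(a)$. These subrepresentations partition the indecomposables, and $\mathbf V\boxtimes_Z\mathcal A\in\operatorname{Iso}(\mathbf N)$.*

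*Proof.* For indecomposable $X$ and $a$, the algebra $\operatorname{End}(X)\otimes_Z\operatorname{End}(a)$ is local. The object $X\boxtimes a$ determines $X$ and $a$, because morphisms between non-isomorphic indecomposables are radical. Since $\mathfrak m\mathbf V$ is nilpotent, $\mathbf V$ is transitive and is annihilated by the same objects as $\mathbf N$. Finally, the quotient by the stated ideal is $\mathbf V/\mathfrak m\mathbf V$. ∎

If $\mathcal A$ has a single indecomposable object, with endomorphism algebra $\Lambda$, we write $\mathbf V\otimes_Z\Lambda$ for $\mathbf V\boxtimes_Z\mathcal A$.

## 3. Coseparable coalgebras

A coalgebra $(E,\Delta,\varepsilon)$ in a finitary monoidal category $\mathcal C$ is *coseparable* if $\Delta$ has a bicomodule retraction $\mu:EE\to E$. Then $\gamma=\varepsilon\circ\mu$ satisfies
$$\gamma\circ\Delta=\varepsilon,\qquad(\gamma E)\circ(E\Delta)=\mu=(E\gamma)\circ(\Delta E).\tag{1}$$

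For a 2-representation $\mathbf M$, let $\mathbf M^E$ be the category of left $E$-comodules $(Y,\delta:Y\to EY)$ in $\mathbf M$. Let $\mathbf V$ be the category of right $E$-comodules in $\mathcal C$, with $\mathcal C$ acting on the left. We write $\operatorname{Hom}_E$ for left comodule maps and $\operatorname{Hom}_{E,E}$ for bicomodule maps. We freely use the cofree adjunctions, such as $\operatorname{Hom}_E(Y,EY')\cong\mathbf M(Y,Y')$.

By (1), the map $r_Y=(\gamma Y)\circ(E\delta)$ satisfies
$$r_Y\circ\delta=\mathrm{id},\qquad\delta\circ r_Y=(\mu Y)\circ(E\delta)=(Er_Y)\circ(\Delta Y).$$
So every left comodule $Y$ is naturally a retract of the cofree comodule $EY$. Likewise, every right comodule $X$ is a retract of $XE$, and every bicomodule $B$ is a retract of $EBE$. In particular, all these comodule categories are finitary.

For $X\in\mathbf V$ and $Y\in\mathbf M^E$, let $X\square Y$ be the equalizer of the two maps $XY\rightrightarrows XEY$. For $X=GE$, this is a split equalizer with value $GY$. Passing to retracts shows that $X\square Y$ always exists and is preserved by all linear functors. Thus $\square$ commutes with the action of $\mathcal C$ and with module functors.

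Put $Z=\operatorname{End}_{E,E}(E)$. This is the endomorphism algebra of the unit of the monoidal category of bicomodules, so it is commutative. It acts on $\mathbf V$ by $X\square z$ and on $\mathbf M^E$ by $z\square Y$. The 2-representation $\mathbf V$ is $Z$-linear, and $\square$ is $Z$-balanced. We obtain a module functor
$$\Theta_{\mathbf M}:\mathbf V\boxtimes_Z\mathbf M^E\to\mathbf M,\qquad X\boxtimes Y\mapsto X\square Y.$$

**Proposition 3.** *Assume that $E$ is the only indecomposable bicomodule, so that $Z$ is local. Assume also that $\mathcal C$ is rigid or that $\mathbf V=\operatorname{add}(E)$. Then the morphism spaces of $\mathbf V$ are $Z$-free. Moreover, $\mathbf V\boxtimes_Z-$ is a biequivalence from $Z$-linear finitary categories to the 2-representations satisfying $\mathbf M=\operatorname{add}(\mathcal CE\mathbf M)$. Its inverse is $\mathbf M\mapsto\mathbf M^E$.*

*Proof.* For a bicomodule $B$, the natural map
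$$\operatorname{Hom}_{E,E}(E,B)\otimes_Z\operatorname{Hom}_E(Y,Y')\to\operatorname{Hom}_E(Y,B\square Y'),\qquad f\otimes g\mapsto f\square g,$$
is bijective, because $B\cong E^{\oplus m}$ for some $m$. Take $B=EX'$ with $X'\in\mathbf V$, and apply the cofree adjunctions. This shows that $\mathbf V(E,X')$ is $Z$-free and that $\Theta_{\mathbf M}$ induces a bijection
$$\mathbf V(E,X')\otimes_Z\operatorname{Hom}_E(Y,Y')\to\mathbf M(E\square Y,X'\square Y').$$

We claim that both statements hold with any $X\in\mathbf V$ in place of $E$. This is clear if $\mathbf V=\operatorname{add}(E)$. If $\mathcal C$ is rigid, it suffices to treat $X=GE$. This case follows from the $Z$-linear adjunction $\mathbf V(GE,X')\cong\mathbf V(E,G^*X')$ and its analogue in $\mathbf M$, which the module functor $\Theta_{\mathbf M}$ intertwines.

Hence $\Theta_{\mathbf M}$ is fully faithful. Its source is idempotent complete, and $GE\square EY=GEY$. Its essential image is therefore $\operatorname{add}(\mathcal CE\mathbf M)$.

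Now let $\mathcal A$ be $Z$-linear. Since $\mathbf V=\operatorname{add}(\mathcal CE)$ and $E$ is a retract of $EE$, the 2-representation $\mathbf V\boxtimes_Z\mathcal A$ satisfies the stated condition. Consider the $Z$-linear functor
$$\eta_{\mathcal A}:\mathcal A\to(\mathbf V\boxtimes_Z\mathcal A)^E,\qquad a\mapsto(E\boxtimes a,\Delta\boxtimes a).$$
The natural map
$$\operatorname{Hom}_{E,E}(E,B)\otimes_Z\mathcal A(a,a')\to\operatorname{Hom}_E(E\boxtimes a,B\boxtimes a')$$
is bijective for $B=EX$, since both sides are then $\mathbf V(E,X)\otimes_Z\mathcal A(a,a')$. It is therefore bijective for the retract $B=E$ of $EE$. So $\eta_{\mathcal A}$ is fully faithful.

Every comodule is a retract of a sum of comodules of the form $EX\boxtimes a\cong(E\boxtimes a)^{\oplus m}$. So $\eta_{\mathcal A}$ is an equivalence. Both $\Theta$ and $\eta$ are pseudonatural, because module functors preserve comodules and $\square$. ∎

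## 4. Lifting along a nilpotent ideal

**Proposition 4.** *Let $I$ be a nilpotent two-sided tensor ideal in a finitary monoidal category $\mathcal C$. Every coseparable coalgebra structure on an object $E$ in $\mathcal C/I$ lifts to one in $\mathcal C$. The resulting reduction functor on bicomodules is full and has nilpotent kernel.*

*Proof.* Choose arbitrary lifts $\Delta,\varepsilon,\gamma$. The powers $I^n$ under composition are tensor ideals. By the interchange law, the monoidal product of morphisms in $I^m$ and $I^n$ lies in $I^{m+n}$.

*Coassociativity.* Suppose that
$$a=(E\Delta)\circ\Delta-(\Delta E)\circ\Delta$$
lies in $I^n$, where $n\ge1$. We work modulo $I^{n+1}$. In an expression with one factor in $I^n$, the other factors matter only modulo $I$. We may therefore apply the coalgebra axioms and (1) to them.

For $f\in I^n(E,E^r)$, let $\Delta_i$ denote $\Delta$ applied to the $i$-th factor, and put
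$$df=(Ef)\circ\Delta+\sum_{i=1}^r(-1)^i\Delta_i\circ f+(-1)^{r+1}(fE)\circ\Delta,\qquad hf=(\gamma E^{r-1})\circ(Ef)\circ\Delta .$$
We have $da=0$, because each of the five bracketings $E\to E^4$ occurs twice with opposite signs. For $r\ge2$, the terms of $df$ contribute to $h(df)$ as follows.

- The first term gives $f$, since $\gamma\circ\Delta=\varepsilon$.
- The term with $i=1$ gives $-(E\,hf)\circ\Delta$, by the second identity in (1).
- A term with $i\ge2$ gives $(-1)^i\Delta_{i-1}\circ hf$.
- The last term gives $(-1)^{r+1}((hf)E)\circ\Delta$.

Thus $h(df)=f-d(hf)$, and so $a=d(ha)$. Replacing $\Delta$ by $\Delta+b$ with $b\in I^n$ replaces $a$ by $a+db$ modulo $I^{n+1}$. Taking $b=-ha$ moves the defect into $I^{n+1}$. After finitely many steps, $\Delta$ is coassociative.

*Counit.* For $\varphi,\psi:E\to\mathbf 1$, put
$$\varphi*\psi=(\varphi\psi)\circ\Delta,\qquad L(\varphi)=(\varphi E)\circ\Delta,\qquad R(\varphi)=(E\varphi)\circ\Delta.$$
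Coassociativity gives $L(\varphi*\psi)=L(\psi)\circ L(\varphi)$ and $R(\varphi*\psi)=R(\varphi)\circ R(\psi)$. Both $L(\varepsilon)$ and $R(\varepsilon)$ are identities modulo $I$, so they are invertible. The map $\varepsilon'=\varepsilon\circ L(\varepsilon)^{-1}$ satisfies $\varepsilon*\varepsilon'=\varepsilon$. Hence $L(\varepsilon')=R(\varepsilon')=\mathrm{id}$, and $\varepsilon'$ is a counit lifting the given one.

*Coseparability.* Since $\operatorname{End}_{E,E}(EE)\cong\mathcal C(EE,\mathbf 1)$, reduction is surjective on this algebra, with nilpotent kernel. Lift the idempotent $\Delta\circ\mu$ from $\mathcal C/I$, and let $q:EE\to B$ be the projection onto the corresponding bicomodule summand. Then $q\circ\Delta$ is invertible modulo $I$, hence invertible. The map $(q\circ\Delta)^{-1}\circ q$ is a bicomodule retraction of $\Delta$.

Finally, reduction is surjective on $\operatorname{Hom}_{E,E}(B,EGE)\cong\mathcal C(B,G)$ for every bicomodule $B$. Every bicomodule is a retract of some $EGE$, so reduction is full. Its kernel lies in $I$. ∎

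## 5. The classification

Let $\mathbf N$ be a simple transitive 2-representation of a finitary 2-category $\mathcal C$. Identify $\mathbf N$ with $A\text{-proj}$ for a basic algebra $A$. The action gives a monoidal functor $\rho$ from $\mathcal C_{\mathbf N}$ to $A$-$A$-bimodules.

Call $\mathbf N$ **dense** if there is an object $E\in\mathcal C_{\mathbf N}$ such that:

- **(D1)** $GE$ and $EG$ lie in $\operatorname{add}(E)$ for every $G\in\mathcal C_{\mathbf N}$;
- **(D2)** $\rho(E)\cong A\otimes_\Bbbk A$;
- **(D3)** $\rho$ maps $\mathcal C_{\mathbf N}(E,E)$ and $\mathcal C_{\mathbf N}(E,\mathbf 1)$ onto the corresponding spaces of bimodule maps.

**Theorem 5.** *Let $\mathbf N$ be dense. There are a finite-dimensional commutative local algebra $(Z,\mathfrak m)$ and a $Z$-linear 2-representation $\mathbf V$ such that the following hold.*

1. *The morphism spaces of $\mathbf V$ are $Z$-free, and $\mathbf V/\mathfrak m\mathbf V\simeq\mathbf N$.*
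2. *$\mathbf V\boxtimes_Z-$ is a biequivalence from $Z$-linear finitary categories to $\operatorname{Iso}(\mathbf N)$.*
3. *A 2-representation $\mathbf M$ of $\mathcal C_{\mathbf N}$ lies in $\operatorname{Iso}(\mathbf N)$ if and only if $\mathbf M=\operatorname{add}(E\mathbf M)$.*
4. *$\dim Z=\dim\mathcal C_{\mathbf N}(E,E)/(\dim A)^2$. In particular, $Z=\Bbbk$ if $\mathbf N$ is faithful.*
5. *$\mathbf V\boxtimes_Z\mathcal A$ is an ordinary inflation of $\mathbf N$ if and only if $\mathfrak m$ acts by zero on $\mathcal A$.*
6. *Any pair $(Z',\mathbf V')$ satisfying (2), with $Z'$ finite-dimensional commutative local and $\mathbf V'$ transitive, is equivalent to $(Z,\mathbf V)$.*

*Proof.* Replace $\mathcal C$ by $\mathcal C_{\mathbf N}$, so that $I=\ker\rho$ is nilpotent.

*Step 1: the coalgebra modulo $I$.* Choose a linear form $\tau:A\to\Bbbk$ with $\tau(1)=1$. The bimodule $A\otimes A$ is a coseparable coalgebra under
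$$\Delta(a\otimes b)=a\otimes1\otimes b,\qquad\varepsilon(a\otimes b)=ab,\qquad\mu(a\otimes c\otimes b)=\tau(c)\,a\otimes b.\tag{2}$$
By (D1)–(D3), this structure comes from a coseparable coalgebra structure on $E$ in $\mathcal C/I$.

A bimodule endomorphism of $A\otimes A$ is left colinear exactly when it sends $1\otimes1$ into $1\otimes A$. It is right colinear exactly when it sends $1\otimes1$ into $A\otimes1$. So the bicomodule endomorphisms are scalars.

The cofree bicomodule $\rho(EGE)=A\otimes\rho(G)\otimes A$ is a sum of $\dim\rho(G)$ copies of $A\otimes A$, because its coactions do not involve the middle factor. The functor $\rho$ is fully faithful on $\operatorname{add}(E)\subset\mathcal C/I$, so both statements also hold in $\mathcal C/I$.

*Step 2: lifting.* Lift the coalgebra by Proposition 4, and define $Z$ and $\mathbf V$ as in Section 3. Reduction of bicomodules is full with nilpotent kernel. Hence $Z$ is local, and
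$$EGE\cong E^{\oplus\dim\rho(G)}\ \text{ as bicomodules},\qquad\mathcal C(E,G)\cong\operatorname{Hom}_{E,E}(E,EGE)\cong Z^{\dim\rho(G)}.\tag{3}$$
In particular, $E$ is the only indecomposable bicomodule. Taking $G=E$ proves part (4).

A right comodule $X$ is a retract of $XE$. By (D1), its underlying object lies in $\operatorname{add}(E)$. So the cofree comodule $XE$ is a retract of a sum of copies of $EE\cong E^{\oplus\dim A}$. Thus $\mathbf V=\operatorname{add}(E)$, and Proposition 3 applies.

*Step 3: the special fibre.* The object $A\in\mathbf N$ is a left comodule under $a\mapsto a\otimes1$. The module functor $-\square A:\mathbf V\to\mathbf N$ sends $E$ to $A$ and kills $\mathfrak m$. On $\mathbf V(E,E)\cong\mathcal C(E,\mathbf 1)$, it is the surjection onto $\operatorname{Hom}_{A\text{-}A}(A\otimes A,A)\cong A$ from (D3).

By (3), $\mathbf V(E,E)$ is free of rank $\dim A$. So this surjection becomes bijective modulo $\mathfrak m$. Since $\mathbf V=\operatorname{add}(E)$, part (1) follows.

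*Step 4: the essential image.* By (D1), $\operatorname{add}(\mathcal CE\mathbf M)=\operatorname{add}(E\mathbf M)$. If this equals $\mathbf M$, then $\mathbf M$ is a relative inflation of $\mathbf V$ by Proposition 3. So $\mathbf M\in\operatorname{Iso}(\mathbf N)$ by Lemma 2.

Conversely, let $\mathbf M\in\operatorname{Iso}(\mathbf N)$, and let $Y\in\mathbf M$ be indecomposable. The multiplicity of $Y$ in $EY$ can be computed in the simple transitive subquotient containing $Y$. It is positive there by (D2). Hence $\mathbf M=\operatorname{add}(E\mathbf M)$.

This proves parts (2) and (3). Part (5) follows from part (2), because ordinary inflations of $\mathbf N$ are exactly the $\mathbf V\boxtimes_Z\mathcal A'$ with $\mathfrak m\mathcal A'=0$.

*Step 5: uniqueness.* By transitivity, $\mathbf V'\simeq\mathbf V\otimes_Z\Lambda$ and $\mathbf V\simeq\mathbf V'\otimes_{Z'}\Lambda'$ for local algebras $\Lambda,\Lambda'$. Compute the modifications of the identity of $\mathbf V'$ using each biequivalence. This identifies $Z'$ with the centre of $\Lambda$, compatibly with their actions on $\mathbf V'$. Similarly, $Z$ is the centre of $\Lambda'$.

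Now $\mathbf V\simeq\mathbf V\otimes_Z(\Lambda\otimes_{Z'}\Lambda')$, so $\Lambda\otimes_{Z'}\Lambda'\cong Z$ as $Z$-algebras. The map $Z\to Z'$ sends $\mathfrak m$ into the maximal ideal $\mathfrak m'$. Hence $(\Lambda/\mathfrak m'\Lambda)\otimes_\Bbbk(\Lambda'/\mathfrak m'\Lambda')$ is a quotient of $Z/\mathfrak m=\Bbbk$.

By Nakayama's lemma, $\Lambda'$ is a quotient of $Z'$. It is thus commutative, so $Z\cong\Lambda'$ and $\dim Z\le\dim Z'$. By symmetry, the dimensions are equal. Therefore $\Lambda'=Z'$, which proves part (6). ∎

**Proof of Theorem A.** We use the following published description of strongly regular cells: [MM3, Theorem 13] in the fiat case, and [MM6, Proposition 30 and Theorem 32] in the weakly fiat case.

> The cell 2-representation $\mathbf N=\mathbf C_{\mathcal L}\simeq A\text{-proj}$ is simple transitive. It sends $\mathcal J$ bijectively to the indecomposable projective $A$-$A$-bimodules. It is surjective on 2-morphisms from an element of $\mathcal J$ to an element of $\mathcal J$ or to an identity 1-morphism.

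Thus $E=\bigoplus_{F\in\mathcal J}F$ satisfies (D2) and (D3). It satisfies (D1) because $\mathcal J$ is the greatest cell of $\mathcal C_{\mathbf N}$. Theorem 5 and Lemma 1 now give properties (1) and (2) and uniqueness.

A transitive $\mathbf M$ with apex $\mathcal J$ factors through $\mathcal C_{\mathbf N}$ and equals its nonzero subrepresentation $\operatorname{add}(E\mathbf M)$. So it lies in $\operatorname{Iso}(\mathbf N)$, and the stated bijection follows from Lemma 2. If $\mathcal C$ is $\mathcal J$-simple, then $\mathbf N$ is faithful, so $Z=\Bbbk$. ∎

This contains [MM6, Theorem 4]. Under its hypotheses, Lemma 1 shows that the simple transitive subquotients of a faithful isotypic 2-representation have apex $\mathcal J$. They are therefore equivalent to $\mathbf C_{\mathcal L}$.

**Corollary 6.** *Let $A$ be any basic connected finite-dimensional algebra, not necessarily self-injective. Let $\mathcal C_A=\operatorname{add}(A\oplus(A\otimes_\Bbbk A))$ be its 2-category of projective bimodules. Ordinary inflation is a biequivalence from finitary categories to $(A\text{-proj})$-isotypic 2-representations of $\mathcal C_A$.*

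*Proof.* The defining 2-representation is simple transitive, faithful and dense. ∎

**Corollary 7.** *Let $\mathcal C$ be weakly fiat with all two-sided cells strongly regular. Every 2-representation $\mathbf M$ has a filtration with one layer $\mathbf V_{\mathcal J}\boxtimes_{Z_{\mathcal J}}\mathcal A_{\mathcal J}$, possibly zero, for each cell $\mathcal J$.*

*Proof.* Number the cells so that greater cells come first. Put
$$\mathbf M_i=\operatorname{add}\{FY:F\in\mathcal J_1\cup\dots\cup\mathcal J_i,\ Y\in\mathbf M\}.$$
If $G\not\le_J\mathcal J_i$ is indecomposable and $F\in\mathcal J_i$, every summand of $GF$ lies in a cell strictly greater than $\mathcal J_i$. So $G$ annihilates $\mathbf M_i/\mathbf M_{i-1}$, and Theorem 5(3) applies to this quotient. ∎

## 6. Strong regularity is necessary

Let $\mathcal C$ be weakly fiat and $\mathbf N$ simple transitive. Let $P_1,\dots,P_r$ be the indecomposable objects of $\mathbf N$, and put $P=\bigoplus P_i$. Let $\mathcal D$ be the quotient of $\mathcal C$ by the whole annihilator of $\mathbf N$.

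The next lemma is essentially [MMMTZ, Theorem 4.19]. We include a proof, which follows the Perron–Frobenius method of [KMMZ]; compare also [CSZ].

**Lemma 8.** *For $Y,Y'\in\mathbf N$, the functor $\omega_{Y,Y'}:G\mapsto\mathbf N(Y,GY')$ on $\mathcal D$ is representable.*

*Proof.* We first show that every nilpotent tensor ideal $K$ of $\mathcal D$ is zero. By adjunction, the stable ideal that $K$ generates in $\mathbf N$ is spanned by composites $\beta_Y\circ h$ with $\beta\in K(G,\mathbf 1)$. For two composable such maps, naturality gives
$$\beta_Y\circ h\circ\beta'_{Y'}\circ h'=(\beta\circ\beta'G)_Y\circ G'h\circ h',$$
where $G'$ is the source of $\beta'$. So this stable ideal is nilpotent. It is zero by simplicity, and $K=0$ by faithfulness.

Let $F$ be the sum of all indecomposables of $\mathcal D$, each taken once. Both duals of $F$ are isomorphic to $F$. Write $[G]$ for the matrix of the action of $G$ on the $P_i$. By transitivity, $[F]$ has positive entries. So it has positive left and right eigenvectors $u,v$ with a common eigenvalue $\kappa$. The additive function $\chi(G)=u[G]v$ is positive on nonzero objects, and $\chi(FGF)=\kappa^2\chi(G)$.

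Let $\mathcal D(Q(Y,Y'),-)\to\omega_{Y,Y'}$ be a projective cover, and put $Q_{ij}=Q(P_i,P_j)$. Precomposing with $G\mapsto FGF$ and using adjunction gives an epimorphism
$$\mathcal D(FQ_{ij}F,-)\to\omega_{FP_i,FP_j}.\tag{4}$$
So $Q(FP_i,FP_j)$ is a summand of $FQ_{ij}F$. On the other hand, additivity of projective covers gives
$$\sum_{i,j}v_iv_j\,\chi(Q(FP_i,FP_j))=\kappa^2\sum_{i,j}v_iv_j\,\chi(Q_{ij})=\sum_{i,j}v_iv_j\,\chi(FQ_{ij}F).$$
Hence every map (4) is a projective cover.

Suppose that $p:Q_{ij}\to G$ lies in the kernel of the cover of $\omega_{P_i,P_j}$. Then $FpF$ lies in the kernel of (4), so it is radical. The tensor ideal generated by $p$ is therefore nilpotent, and $p=0$. Thus $Q_{ij}$ represents $\omega_{P_i,P_j}$. ∎

**Proof of Theorem B.** Put $T(Y,Y')=\operatorname{Nat}(\omega_{P,Y},\omega_{P,Y'})$. This is a bimodule over the category $\mathbf N$, with finite-dimensional values. Let $\mathbf M$ be the trivial extension of $\mathbf N$ by $T$. It has the same objects as $\mathbf N$, morphism spaces $\mathbf N(Y,Y')\oplus T(Y,Y')$, and $T\circ T=0$.

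For $H\in\mathcal D$ and $\theta\in T(Y,Y')$, define $H\theta\in T(HY,HY')$ by $(H\theta)_G=\theta_{GH}$. Let a morphism $\alpha$ of $\mathcal D$ act as it does on $\mathbf N$. This action is natural on $\mathbf M$, because each $\theta$ is natural with respect to the morphisms $G\alpha$. So $\mathbf M$ is a transitive 2-representation with maximal stable ideal $T$ and quotient $\mathbf N$. It has the same annihilator as $\mathbf N$.

Suppose that $\mathbf M\simeq\mathbf V\boxtimes_Z\mathcal A$ with $\mathbf V/\mathfrak m\mathbf V\simeq\mathbf N$. We show that $\mathcal J$ is strongly regular.

By Lemma 2, $\mathbf M\simeq\mathbf V\otimes_Z\Lambda$ with $\Lambda$ local, and the maximal stable ideal is generated by the families $\mathrm{id}\otimes b$ with $b\in\operatorname{rad}\Lambda$. These families commute with all morphisms $f\otimes1$. They also commute with the maximal ideal, because its square is zero. So they are modifications of the identity.

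Transporting this to $\mathbf M$, we see that $T(P,P)$ is spanned by composites $f\circ w_P$. Here $f\in\mathbf N(P,P)$, and $w$ is a modification of $\mathrm{Id}_{\mathbf M}$ with components in $T$.

For such a $w$, the maps $(w_Y)_{\mathbf 1}$ form an endomorphism of $\mathbf N(P,-)$. By Yoneda's lemma, they are given by precomposition with some $g\in\mathbf N(P,P)$. Moreover,
$$(w_P)_G=(Gw_P)_{\mathbf 1}=(w_{GP})_{\mathbf 1},$$
so $w_P$ is itself precomposition with $g$. It follows that the natural homomorphism
$$\operatorname{End}_{\mathbf N}(P)^{\mathrm{op}}\otimes\operatorname{End}_{\mathbf N}(P)\to\operatorname{End}(\omega_{P,P})$$
is surjective.

Its source is basic, and the standard primitive idempotents map to the projections onto the nonzero summands $\omega_{P_i,P_j}$. These summands are therefore indecomposable and pairwise non-isomorphic. So are their representing objects $Q_{ij}$.

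For $H\in\mathcal D$, adjunction shows that $HQ_{ij}$ represents $\omega_{HP_i,P_j}$. Similarly, $Q_{ij}H$ represents $\omega_{P_i,{}^*HP_j}$, where ${}^*H$ is the left adjoint of $H$. Hence $\operatorname{add}\{Q_{ij}\}$ is closed under multiplication on both sides. By transitivity of $\mathbf N$,
$$Q_{ij}\le_LQ_{kl}\iff j=l,\qquad Q_{ij}\le_RQ_{kl}\iff i=k.$$
So the $Q_{ij}$ form a maximal two-sided cell of $\mathcal D$, and this cell is strongly regular. The indecomposables of $\mathcal D$ are those of $\mathcal C$ that do not annihilate $\mathbf N$, with the same preorders. This cell is therefore the apex $\mathcal J$. ∎

## 7. Soergel bimodules in type $A$

Let $R=\mathbb C[x_1,\dots,x_n]$ and $W=S_n$. For a composition $\nu$ of $n$, write $W_\nu$ for the Young subgroup, $R^\nu$ for its invariants, and $B_\nu=R\otimes_{R^\nu}R$. Let $\nu^+$ be the decreasing rearrangement of $\nu$.

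Let $\mathcal B$ be the category of Soergel $R$-bimodules, with all bimodule maps. We use the following standard facts.

- The 2-category $\mathcal C$ is $\mathcal B$ modulo the ideal generated by the positive-degree invariants $R^W_+$. Indeed, by [So], $\mathcal B(B,B')$ is $R$-free, and $\mathcal B(B,B')\otimes_RU\to\operatorname{Hom}_{R\text{-}R}(B,B'\otimes_RU)$ is bijective for $U=R/R_+$. By induction on length, it is bijective when $U$ is the coinvariant algebra.
- $\mathcal C$ is fiat. Its two-sided cells are the Kazhdan–Lusztig cells $\mathcal J_\lambda$, and all are strongly regular [MM1, §7.1].
- $B_\nu$ is indecomposable and lies in $\mathcal J_{\nu^+}$. For partitions, $\mathcal J_\nu\le_J\mathcal J_\lambda$ if and only if $\nu\trianglelefteq\lambda$ in the dominance order; see [Ge].

Fix $\lambda$, and let $\mathbf N$ be a cell 2-representation for $\mathcal J_\lambda$. Let $K\subset\mathcal B$ be the tensor ideal generated by the identities of the $B_\nu$ with $\nu^+\not\trianglelefteq\lambda$. Then $\mathcal C_{\mathbf N}=\mathcal B/(K+R^W_+\mathcal B)$.

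### Step 1: reduction to an ideal of invariants

Put $S=R^\lambda$ and $E=B_\lambda$. Choose an $S$-linear retraction $R\to S$. The formulas (2), with tensor products over $S$, make $E$ a coseparable coalgebra in $\mathcal B$. As in Section 5, a bicomodule endomorphism sends $1\otimes1$ into $(R\otimes1)\cap(1\otimes R)$. So the bicomodule endomorphisms of $E$ in $\mathcal B$ are the multiplications by elements of $S$.

Now let $B$ be a bicomodule in $\mathcal C_{\mathbf N}$. Every indecomposable summand of the object $EBE$ lies in $\mathcal J_\lambda$ and is both $\ge_LE$ and $\ge_RE$. By strong regularity, it is isomorphic to $E$. So the underlying object of $B$ is a sum of copies of $E$.

Consequently, $B$ is a bicomodule retract of a sum of copies of $EEE=R\otimes_S(R\otimes_SR)\otimes_SR$. This bicomodule is a sum of copies of $E$, because $R\otimes_SR$ is $S$-free. Thus $E$ is the only indecomposable bicomodule, and Proposition 3 applies in its rigid form.

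Since $\operatorname{add}(\mathcal C_{\mathbf N}E\,\mathcal C_{\mathbf N})=\operatorname{add}(\mathcal J_\lambda)$, Theorem 5(3) shows that the resulting biequivalence has target $\operatorname{Iso}(\mathbf N)$. The 2-representation of right $E$-comodules is generated by the indecomposable object $E$. It is therefore transitive, by Theorem 5(2) and Lemma 2. By Theorem 5(6), $Z_{\mathcal J_\lambda}$ is the algebra of bicomodule endomorphisms of $E$ in $\mathcal C_{\mathbf N}$.

Let $\delta:E\to EEE$ be the two-sided coaction, and let $r$ be a bicomodule retraction of it in $\mathcal B$. The map $f\mapsto r\circ(EfE)\circ\delta$ projects all endomorphisms of $E$ onto the bicomodule endomorphisms, both in $\mathcal B$ and in its quotients. It is $R^W$-linear and preserves tensor ideals. Hence
$$Z_{\mathcal J_\lambda}=S/(\mathfrak a+R^W_+S),\qquad\mathfrak a=\{s\in S:s\cdot\mathrm{id}_E\in K\}.\tag{5}$$

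Let $q_i(t)=\prod(t-x_j)$, with the product over the $i$-th block of $\lambda$. Then $S$ is the polynomial ring on the coefficients of the $q_i$. Let $\mathfrak b\subset S$ be generated by the coefficients of the remainders of $q_i$ modulo $q_{i+1}$, for $i<l$. Then $S/\mathfrak b$ is the polynomial ring on the coefficients of the $p_i$, with $q_i=p_ip_{i+1}\cdots p_l$. We show that $\mathfrak a=\mathfrak b$.

### Step 2: $\mathfrak b\subset\mathfrak a$

Let $y$ be the first variable of block $i+1$. Let $\nu$ be obtained from $\lambda$ by moving $y$ into block $i$. Then $\nu^+\not\trianglelefteq\lambda$. The ring $D$ of invariants of $W_\lambda\cap W_\nu$ satisfies
$$D=R^\nu[y]=S[y]\cong S[t]/(q_{i+1}).$$

Put $f(t)=(t-y)q_i(t)\in R^\nu[t]$. Evaluate the polynomial $(f(t)-f(t'))/(t-t')$ at $t=y\otimes1$ and $t'=1\otimes y$ to get $c\in D\otimes_{R^\nu}D$. Since $f(y)=0$, the element $c$ commutes with $y$, and hence with $D$. Multiplication sends $c$ to $f'(y)=q_i(y)$.

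For any $S$-linear map $\varphi:D\to S$, we obtain $S$-bimodule maps
$$S\xrightarrow{\,1\mapsto c\,}D\otimes_{R^\nu}D\to D\xrightarrow{\ \varphi\ }S,$$
whose composite is multiplication by $\varphi(q_i(y))$. Apply $R\otimes_S-\otimes_SR$. Since $D$ is a $D$-module summand of $R$, the resulting endomorphism of $E$ factors through $EB_\nu E$.

Thus $\varphi(q_i(y))\in\mathfrak a$. Letting $\varphi$ run over the coordinates for the basis of powers of $y$ gives all coefficients of the remainder of $q_i$ modulo $q_{i+1}$.

### Step 3: $\mathfrak a\subset\mathfrak b$

For $u\in\mathbb C^n$, let $\mathbb C_u$ be the corresponding one-dimensional $R$-module. The algebra $R\otimes_{R^\nu}\mathbb C_u$ has dimension $|W_\nu|$. Its local factors are indexed by $W_\nu u$ and are permuted transitively by $W_\nu$. So the factor at $u$ has dimension $|\operatorname{Stab}_{W_\nu}(u)|$. In particular, $\mathbb C_u$ is a summand of $B_\nu\mathbb C_u$ exactly when this stabilizer is trivial.

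The multiplication map $R\otimes_{R^\nu}U'\to U'$ splits whenever $U'$ is a summand of an induced module. We conclude:

$(*)$ *If $\mathbb C_u$ is a summand of $B_\nu U$ for some $R$-module $U$, then $\operatorname{Stab}_{W_\nu}(u)=1$.*

Choose distinct numbers $z_1,\dots,z_{\lambda_1}$. Let $v\in\mathbb C^n$ be the point whose $i$-th $\lambda$-block is $(z_1,\dots,z_{\lambda_i})$. The images of these points are dense in the affine space $\operatorname{Spec}(S/\mathfrak b)$. It therefore suffices to show that $s(v)=0$ for every $s\in\mathfrak a$.

Suppose $s(v)\ne0$. Then $s$ acts invertibly on $E\mathbb C_v$, which has $\mathbb C_v$ as a summand. By the Krull–Schmidt theorem, $\mathbb C_v$ is a summand of some $GB_\nu H\mathbb C_v$, where $\nu^+\not\trianglelefteq\lambda$ and $G,H$ are Bott–Samelson bimodules. We show that such a module has no one-dimensional summand.

The module $B_\nu H\mathbb C_v$ is supported on $Wv$. In a point $u\in Wv$, the value $z_j$ occurs $\lambda'_j$ times, where $\lambda'$ is the conjugate partition. If $\operatorname{Stab}_{W_\nu}(u)=1$, then any $k$ blocks of $\nu$ contain at most
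$$\sum_j\min(k,\lambda'_j)=\lambda_1+\dots+\lambda_k$$
entries. This would give $\nu^+\trianglelefteq\lambda$. So, by $(*)$, $B_\nu H\mathbb C_v$ has no one-dimensional summand.

It remains to check that this property of a finite-dimensional module $U$ is preserved by $B_\sigma=R\otimes_{R^\sigma}R$, for each simple reflection $\sigma$. We may assume that $U$ is supported at a single point $u$.

- If $\sigma u=u$, then $B_\sigma U$ is supported at $u$, and $(*)$ applies.
- If $\sigma u\ne u$, the simple root of $\sigma$ acts invertibly on $U$. Then $a\otimes m\mapsto(am,\sigma(a)m)$ identifies $B_\sigma U$ with the direct sum of $U$ and its twist by $\sigma$.

In both cases $B_\sigma U$ has no one-dimensional summand. This contradiction proves that $\mathfrak a=\mathfrak b$.

### Proof of Theorem C

The ideal $R^W_+S$ is generated by the coefficients of $q_1\cdots q_l-t^n$. Modulo $\mathfrak b$, we have $q_1\cdots q_l=p_1p_2^2\cdots p_l^l$. So (5) gives the stated presentation.

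Put $m_i=\lambda_i-\lambda_{i+1}$, and write $p_i=t^{m_i}+\sum_{k=1}^{m_i}c_{i,k}t^{m_i-k}$. The nonzero linear parts of the relations are $\sum_{i:\,m_i\ge k}i\,c_{i,k}$ for $1\le k\le\max_im_i$, and these are linearly independent. Hence
$$\dim\mathfrak m/\mathfrak m^2=\sum_im_i-\max_im_i.$$
This vanishes exactly when only one $m_i$ is nonzero, that is, when $\lambda$ is a rectangle. Theorem 5(5) completes the proof. ∎
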